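\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\Alb}{Alb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\title[Jordan's theorem and common composites]{Jordan's theorem for finite morphisms from projective space and uniform boundedness of common composites}
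\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a bounded number of finite morphisms of bounded degree from $\PP^n$, and suppose that some finite morphism factors through all of them. We prove that the smallest such morphism is, up to covers of bounded degree, the quotient by a finite abelian group. For Galois morphisms this follows from Jordan's theorem on finite linear groups. Over a number field $k$, we deduce that the degree of the smallest common composite is bounded in terms of $n$, the degrees of the morphisms and $[k:\QQ]$. It follows that, for any fixed dimension and degrees, the existence of a common composite is decidable.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{system of size at most $d$} on $\PP^n$ we mean a collection of finite surjective morphisms
\[
f_i\colon \PP^n\to X_i,\qquad i=1,\dots,r,\qquad \sum_i\deg f_i\le d,
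\]
onto normal complex varieties. A \emph{common composite} is a finite surjective morphism $h\colon\PP^n\to Q$ onto a normal variety which factors through every $f_i$. One exists exactly when the field $\bigcap_i\CC(X_i)$ has finite index in $\CC(\PP^n)$. In that case there is a smallest one, which we call the \emph{push-out}. For instance, two nonconstant endomorphisms $f,g$ of $\PP^n$ have a common composite if and only if $a\circ f=b\circ g$ for some nonconstant endomorphisms $a,b$. See \cite{Kol} for the general theory of such quotients.

\begin{question}\label{q:main}
How large can the push-out of a system of given size be, and can one decide whether it exists?
\end{question}

The earlier work that we know of concerns curves. Two polynomials in one variable which have a common polynomial composite in characteristic $0$ have one whose degree is the least common multiple of their degrees. This goes back to Engstrom \cite{Eng}; see Beals--Wetherell--Zieve \cite{BWZ}, who also treat positive characteristic. For rational functions on curves, the decision problem appears in the separation of variables, where Buchacher \cite{Buc1} gave a semi-algorithm, and in the enumeration of lattice walks with large steps \cite{BBM}. Correspondences on curves without a common composite are studied in \cite{Bel,Buc2}. In this article we treat Question~\ref{q:main} in arbitrary dimension.

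\subsection{A Jordan theorem for finite morphisms}
If all the $f_i$ are Galois, then the push-out is the quotient by a finite subgroup of $\mathrm{PGL}_{n+1}(\CC)$. By Jordan's theorem \cite{Jor}, this group has an abelian subgroup of bounded index. In general there is no group acting on $\PP^n$, and a priori the Galois closures of the push-outs need not lie in any bounded family. Nevertheless, Jordan's conclusion survives.

\begin{theorem}\label{thm:jordan}
For all $n$ and $d$ there is a constant $c=c(n,d)$ with the following property. The push-out of a system of size at most $d$ on $\PP^n$, if it exists, factors as
\[
\PP^n\xrightarrow{\ p\ }X'\xrightarrow{\ h'\ }Q
\]
in such a way that:
\begin{enumerate}
\item $\deg p\le c$;
\item the Galois closure $W\to Q$ of $h'$ has degree at most $c$ over $X'$;
\item $\Gal(W/Q)$ has a normal subgroup of index at most $c$ which is contained in a connected commutative algebraic subgroup of $\Aut(W)$.
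\end{enumerate}
\end{theorem}

\begin{remark}
Let $\zeta$ be a root of unity of order $m$. The push-out of $x+1/x$ and $x+\zeta/x$ is the quotient of $\PP^1$ by the dihedral group $D_m$ of order $2m$, so the subgroup in (3) can be arbitrarily large. The $n$-th symmetric powers of these maps give non-Galois examples on $\PP^n$ for $n\ge2$. If we precompose the two maps with a general rational function of degree $5$, the monodromy group becomes $S_5\wr D_m$. Hence the morphism $p$ cannot be omitted.
\end{remark}

The main step of the proof is to bound the degree of the branch locus of the Galois closure. As in the genus zero problem of Guralnick--Thompson \cite{GT}, we measure inertia elements by their fixed point ratios. Those with few fixed points are controlled by the ACC theorems of Hacon--McKernan--Xu \cite{HMX}. Those with many fixed points are harder, because for $n\ge2$ a single divisor can account for arbitrarily many sheets of $h$. For these we construct invariant rational functions by the method of Darboux (cf.\ \cite{Jou}), using a result on vertex-transitive graphs (Proposition~\ref{prop:gap}). That result depends on the classification of finite simple groups.

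\subsection{Uniform boundedness}
The examples above require number fields of large degree. This is always the case.

\begin{theorem}\label{thm:uniform}
For all $n,d,e$ there is a constant $C(n,d,e)$ with the following property. If a system of size at most $d$ on $\PP^n$ is defined over a number field of degree at most $e$ and has a common composite, then its push-out has degree at most $C(n,d,e)$.
\end{theorem}

\begin{corollary}\label{cor:decide}
For every $n$ and $d$ there is an algorithm which decides whether a system of size at most $d$ on $\PP^n$, defined over $\overline\QQ$, has a common composite.
\end{corollary}

The dependence of $C(n,d,e)$ on $e$ is effective, but our proof does not compute $c(n,d)$. Thus we do not obtain a single algorithm which works for all $n$ and $d$.

\subsection{Outline}
Section~\ref{sec:notation} fixes conventions, and Section~\ref{sec:graphs} contains the results on graphs. In Section~\ref{sec:geometry} we attach a graph to a system, bound the branch locus, and prove Theorem~\ref{thm:jordan}. Theorem~\ref{thm:uniform} and its corollary are proved in Section~\ref{sec:arithmetic}. Appendix~\ref{appendix} contains the argument which uses finite simple groups.

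\section{Notation}\label{sec:notation}

Varieties are over $\CC$ unless another field is named. For a finite surjective morphism $p$ of normal varieties, $R_p$ denotes the ramification divisor. The \emph{degree} of a rational function on $\PP^n$ is the degree of its polar divisor. A $\QQ$-divisor has \emph{standard coefficients} if they all have the form $1-1/m$ with $m$ a positive integer.

The \emph{density} of a subset $A$ of a finite set $V$ is $|A|/|V|$. For a permutation $\tau$ of $V$, the \emph{fixed point ratio} $\fpr(\tau)$ is the density of its fixed set $\Fix(\tau)$. A finite group is \emph{$d$-smooth} if all prime factors of its order are at most $d$.

Graphs have no loops or multiple edges, and we identify a graph with its vertex set. For a set $F$ of vertices, $\partial F$ is the set of vertices of $F$ having a neighbour outside $F$. If a group $N$ acts on a graph $\Gamma$, then $\Gamma/N$ is the graph of $N$-orbits, in which distinct orbits are adjacent if they contain adjacent vertices.

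Let $\Gamma$ be finite and connected, of valency at most $d$. An automorphism of prime order greater than $d$ which fixes a vertex also fixes its neighbours, and hence all vertices. So vertex stabilizers in $\Aut(\Gamma)$ are $d$-smooth.

\section{Vertex-transitive graphs}\label{sec:graphs}

\subsection{Normal quotients}
We use the method of normal quotients (see e.g.\ \cite{PSV}). Let $G$ act vertex-transitively on a connected graph $\Gamma$ of finite valency, and let $N\subset M$ be normal subgroups of $G$. The valency of $\Gamma/M$ is at most that of $\Gamma/N$. If they are equal, then $\Gamma/N\to\Gamma/M$ is bijective on the neighbours of each vertex. By connectedness we then have the following.
\begin{equation}\label{eq:cover}
\parbox{0.82\textwidth}{An element of $G$ which fixes a vertex of $\Gamma/N$ and acts trivially on $\Gamma/M$ acts trivially on $\Gamma/N$.}
\end{equation}

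The next lemma is a case of the theorem of Caprace--Kropholler--Reid--Wilson \cite{CKRW} on commensurated subgroups. We include the short proof.

\begin{lemma}\label{lem:ckrw}
Let a group $\Pi$ be generated by finitely many subgroups $\Pi_i$, each containing a given subgroup $\Pi_0$ with finite index. Then the order of the permutation group induced by $\Pi_0$ on $\Pi/\Pi_0N$ is bounded as $N$ runs over the normal subgroups of finite index in $\Pi$.
\end{lemma}
\begin{proof}
Join distinct cosets $g\Pi_0$ and $g'\Pi_0$ if $g^{-1}g'$ lies in some $\Pi_i$. This gives a connected graph $\Gamma$ of finite valency. Choose a normal subgroup $M$ of finite index for which $\Gamma/M$ has the largest valency. For any $N$, the graph $\Gamma/(N\cap M)$ has this same valency. By \eqref{eq:cover}, the group $\Pi_0\cap M$ acts trivially on it, and hence on $\Gamma/N$. So $[\Pi:M]$ is a bound.
\end{proof}

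\begin{notation}
For the rest of this section, $\Gamma$ is a finite connected graph of valency at most $d$, and $G\subset\Aut(\Gamma)$ is vertex-transitive.
\end{notation}

\begin{lemma}\label{lem:tower}
There are normal subgroups $1=M_0\subset\dots\subset M_s=G$ of $G$, with $s\le 2d+1$, such that the permutation group induced by $M_{j+1}$ on $\Gamma/M_j$ is semiregular, abelian, or a direct power of a nonabelian simple group.
\end{lemma}
\begin{proof}
Given a normal subgroup $N$, let $M\supset N$ be maximal among the normal subgroups for which $\Gamma/M$ and $\Gamma/N$ have the same valency. By \eqref{eq:cover}, $M$ induces a semiregular group on $\Gamma/N$. By maximality, $G/M$ acts faithfully on $\Gamma/M$.

If $M\ne G$, let $M'/M$ be a minimal normal subgroup of $G/M$. It is abelian or a power of a nonabelian simple group, and $\Gamma/M'$ has smaller valency than $\Gamma/M$. Start from $N=1$, and repeat with $M'$ in place of $N$. The valency drops at most $d$ times.
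\end{proof}

We also need a version of Dietzmann's lemma.

\begin{lemma}\label{lem:dietzmann}
Let $\Sigma$ be the set of $t\in G$ which satisfy $t^e=1$ and move every vertex by distance at most $c$. The size of the orbits of $\langle\Sigma\rangle$ is bounded in terms of $c$, $d$ and $e$.
\end{lemma}
\begin{proof}
Fix a vertex $x$. The elements of $\Sigma$ have a bounded number $\beta$ of different restrictions to the ball of radius $ce$ around $x$. Write a vertex of the orbit as $t_1\cdots t_mx$, with $t_j\in\Sigma$ and $m$ minimal.

If $m\ge\beta e$, then $e$ of the letters have the same restriction. The relation $tt'=(tt't^{-1})t$ lets us move these letters, unchanged, to the right end of the word. Their product sends $x$ to $t^ex=x$, where $t$ is any one of them. This contradicts minimality. So the orbit lies in the ball of radius $c\beta e$.
\end{proof}

\subsection{Automorphisms with many fixed points}
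The following statement is proved in Appendix~\ref{appendix}.

\begin{theorem}\label{thm:simple}
Let $M$ be a direct power of a nonabelian finite simple group, acting faithfully and transitively on a finite set with $d$-smooth stabilizers. Let $\tau$ be a permutation normalizing $M$, with $\fpr(\tau)\ge\delta>0$. Then the number of $M$-conjugates of $\tau$ is bounded in terms of $d$ and $\delta$.
\end{theorem}

\begin{proposition}\label{prop:gap}
For all $d$ and $\delta>0$ there is $\varepsilon>0$ with the following property. Let $M$ be a normal subgroup of $G$ which is semiregular, abelian, or a direct power of a nonabelian simple group. Let $1\ne\tau\in G$ satisfy $\fpr(\tau)\ge\delta$. Then $\partial\Fix(\tau)$ has density at least $\varepsilon$ in some $M$-orbit.
\end{proposition}
\begin{proof}
Put $F=\Fix(\tau)$, and call an $M$-orbit \emph{rich} if $F$ has density at least $\delta$ in it. Rich orbits exist, and we claim that one of them meets $\partial F$. The edges between two adjacent orbits form a biregular bipartite graph. So if a rich orbit does not meet $\partial F$, then all adjacent orbits are rich. If the claim failed, then all orbits would be rich and $\partial F$ would be empty, forcing $\tau=1$.

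Let $b$ be a rich orbit meeting $\partial F$, and let $b^+$ consist of $b$ and all its neighbours. Both sets are preserved by $M$ and by $\tau$. The restriction $\tau|_b$ has boundedly many $M$-conjugates. In the third case this is Theorem~\ref{thm:simple}. In the first two cases $M$ induces a regular group on $b$, and $F\cap b$ is an orbit of the centralizer of $\tau|_b$ in this group. So there are at most $1/\delta$ conjugates.

Let $M'$ be the kernel of $M$ on $b$, fix $x\in b$, and let $M''\subset M'$ be the subgroup fixing all neighbours of $x$. Then $M''$ is normal in $M'$, of index at most $d!$. It is also normal in $M$. This is clear in the first two cases, and in the third case both $M'$ and $M''$ are products of simple factors. Hence $M''$ acts trivially on $b^+$.

Two $M$-conjugates of $\tau$ which agree on $b$ differ by an element of $M'$. Therefore $\tau|_{b^+}$ also has boundedly many $M$-conjugates, and its centralizer in $M$ has bounded index. This centralizer preserves the nonempty set $b\cap\partial F$, so the density of that set in $b$ is bounded below.
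\end{proof}

\section{The structure of the push-out}\label{sec:geometry}

In this section $X=\PP^n$, and ``bounded'' means bounded in terms of $n$ and $d$.

\subsection{The graph of a system}

\begin{lemma}\label{lem:norm}
Let $p\colon X\to Z$ be finite surjective of degree $m$, with $Z$ normal.
\begin{enumerate}
\item $Z$ is projective and $\QQ$-factorial of Picard number one, and $p^*p_*$ multiplies degrees of divisors by $m$.
\item There is a finite morphism from $Z$ to a projective space, birational onto its image, whose composite with $p$ is given by forms of degree $m$.
\item There is a finite morphism $\psi\colon Z\to\PP^n$ such that $\psi\circ p$ is given by forms of degree $m$. In particular, $\deg R_p\le(n+1)(m-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking norms of local equations shows that $p_*$ preserves Cartier divisors. Since $p_*p^*=m$, the variety $Z$ is $\QQ$-factorial and $p^*$ embeds $\mathrm{Cl}(Z)_\QQ$ in $\mathrm{Cl}(X)_\QQ=\QQ$. Thus $p^*$ is an isomorphism and $p^*p_*=m$.

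For $z\ne z'$ there is a hyperplane which meets $p^{-1}(z')$ and misses $p^{-1}(z)$. So the push-forwards of hyperplanes span a free linear system which separates points. This gives (2) and projectivity. For (3), take $n+1$ general members of this system, and note that $R_p\le R_{\psi p}$.
\end{proof}

Fix a system of size at most $d$. Put $K=\CC(X)$, $L_i=\CC(X_i)$ and $L=\bigcap L_i$. Join two distinct $\CC$-embeddings $K\to\overline K$ if they agree on some $L_i$, and let $\Gamma$ be the connected component of the inclusion. It has valency at most $d$, and
\begin{equation}\label{eq:index}
[K:L]=|\Gamma|.
\end{equation}
Indeed, all embeddings in $\Gamma$ agree on $L$. Conversely, suppose that $\Gamma$ is finite and let $u\in K$. The polynomial $\prod_{\sigma\in\Gamma}(T-\sigma u)$ is fixed by every $\Gal(\overline K/L_i)$, so it has coefficients in $L$.

From now on assume that $\Gamma$ is finite. Let $\Omega$ be the Galois closure of $K/L$, and put
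\[
G=\Gal(\Omega/L),\qquad H=\Gal(\Omega/K),\qquad A_i=\Gal(\Omega/L_i).
\]
The $A_i$ generate $G$, and $G$ acts faithfully on $\Gamma=G/H$. The normalization $\pi\colon Y\to X$ of $X$ in $\Omega$ is also the normalization of each $X_i$ in $\Omega$. So each $A_i$, and hence $G$, acts regularly on $Y$. The push-out is $h\colon X\to Q=Y/G$. For a normal subgroup $M\subset G$ we write $X_M=Y/HM$.

\begin{notation}\label{not:inertia}
Let $w$ be a prime divisor of $Q$, and choose a prime divisor $E\subset Y$ above it. Let $I\subset\cD\subset G$ be its inertia and decomposition groups. The tame character embeds $I$ in $\CC^*$, so $I$ is cyclic and central in $\cD$.

For a vertex $x=gH$ put $D_x=\pi(g^{-1}E)$. This identifies the $\cD$-orbits on $\Gamma$ with the prime divisors of $X$ above $w$. Likewise, the $\cD M$-orbits correspond to the prime divisors of $X_M$ above $w$. The ramification index of $h$ along $D_x$ is $e_x=|Ix|$, and $|\cD x|=e_x[\CC(D_x):\CC(w)]$.

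By Lemma~\ref{lem:norm} there is a $\QQ$-divisor class $\eta$ on $Q$ whose pull-back is the hyperplane class. For $A\subset\Gamma$ put $\|A\|=|A|\,(\eta^{n-1}\cdot w)$. The projection formula gives
\begin{equation}\label{eq:weight}
\|\cD x\|=e_x\deg D_x\ge1.
\end{equation}
\end{notation}

\subsection{Inertia elements with many fixed points}
We first fix the meaning of ``many''. We use two theorems of Hacon--McKernan--Xu \cite[Theorems 1.1 and 1.5]{HMX}, valid in fixed dimension for coefficients in a fixed set with the descending chain condition. The first says that log canonical thresholds satisfy the ascending chain condition. The second says that only finitely many coefficients occur in projective log canonical pairs $(Z,\Delta)$ with $K_Z+\Delta\equiv0$.

\begin{lemma}\label{lem:acc}
There is $\delta=\delta(n)\in(0,\frac12)$ with the following property. Let $Z$ be projective and $\QQ$-factorial, of dimension $n$ and Picard number one. Let $(Z,\Delta')$ be klt with $-(K_Z+\Delta')$ ample. If $\Delta$ has standard coefficients and $(1-2\delta)\Delta\le\Delta'$, then $-(K_Z+\Delta)$ is nef.
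\end{lemma}
\begin{proof}
The log canonical threshold of $\Delta$ is at least $1-2\delta$. By the first theorem, $(Z,\Delta)$ is therefore log canonical once $\delta$ is small. If $K_Z+\Delta$ is ample, then $\Delta\neq0$ and $K_Z+t\Delta\equiv0$ for some $t\in(1-2\delta,1)$.

If this happened for arbitrarily small $\delta$, we would find examples in which $t_j$ increases strictly to $1$. The numbers $t_j(1-1/m)$ satisfy the descending chain condition. Choose a nonzero coefficient $1-1/m_j$ of $\Delta$ in the $j$-th example. After passing to a subsequence, $m_j$ is nondecreasing. Then the coefficients $t_j(1-1/m_j)$ are all distinct, contrary to the second theorem.
\end{proof}

We keep this $\delta$. Call $w$ \emph{short} if $e_x<1/\delta$ for some vertex $x$.

\begin{lemma}\label{lem:short}
If $w$ is short, then $|I|$ is bounded, and $\|\partial\Fix(\tau)\|$ is bounded for every $\tau\in I$.
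\end{lemma}
\begin{proof}
Call $x$ \emph{critical} if $D_x$ is a component of some $R_{f_i}$. By Lemma~\ref{lem:norm}, these components have total degree at most $(n+1)d$. If $x$ and $y$ are adjacent, then $f_i(D_x)=f_i(D_y)$ for some $i$. So $e_x/e_y$ is the ratio of two ramification indices of $f_i$. These indices are at most $d$, and both equal $1$ unless $x$ or $y$ is critical.

Since $\Gamma$ is connected, either $x\mapsto e_x$ is constant, or each of its values is taken at a critical vertex or at a neighbour of one. So it has boundedly many values. Again by connectedness, consecutive values have ratio at most $d$. As $w$ is short, all the values are bounded, and so is their least common multiple $|I|$.

By \eqref{eq:weight}, the set $A$ of critical vertices now has $\|A\|$ bounded. Since $I$ is cyclic, $e_x$ determines whether $\tau$ fixes $x$. Hence every vertex of $\partial\Fix(\tau)$ lies in $A$ or is adjacent to $A$.
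\end{proof}

\begin{lemma}\label{lem:darboux}
Let $M\subset G$ be normal. Suppose that there are $n+2$ distinct $\cD M$-orbits $O\subset\Gamma$ with $\|O\|\le\beta$. Then the prime divisors above $w$ along which $X\to X_M$ is ramified have total degree bounded in terms of $n$, $d$ and $\beta$.
\end{lemma}
\begin{proof}
In this proof the bounds may depend on $\beta$. Put $K_M=\CC(X_M)\subset K$.

We first find a function in $K_M$ of bounded degree. The orbits give prime divisors of $X_M$ above $w$. Their pull-backs $P_0,\dots,P_{n+1}$ to $X$ have no common components, and have degree at most $\beta$ by \eqref{eq:weight}. For $1\le j\le n+1$ choose $u_j\in K$ with divisor $(\deg P_0)P_j-(\deg P_j)P_0$. The divisor of $u_j$ on $Y$ is $M$-invariant, so $M$ acts on $u_j$ by a character.

There are $(t+1)^{n+1}$ monomials in the $u_j$ with exponents in $[0,t]$. They span a space of dimension at most $((n+1)\beta^2t+1)^n$, so they are linearly dependent for some bounded $t$. Two of them must then have the same character. Their ratio $u\in K_M$ has bounded degree, and its divisor is nonzero and supported above $w$.

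Next we construct a $G$-stable field containing $u$. Let $\Theta(t)$ be the algebraic closure in $\Omega$ of the field generated by the elements of $K_M$ of degree at most $t$. If $v$ is such an element, the coefficients of $\prod_{a\in A_i/H}(T-av)$ are fixed by $A_i$ and by $M$. Their polar divisors are at most $f_i^*f_{i*}(v)_\infty$, so they are elements of $K_M$ of degree at most $dt$. Hence
\[
a\Theta(t)\subset\Theta(dt)\qquad\text{for all }a\in A_i.
\]
Transcendence degrees are at most $n$, so $\Theta(t)=\Theta(dt)$ for some $t=d^j\deg u$ with $0\le j\le n$. This field $\Theta=\Theta(t)$ is $G$-stable. As it contains $u$, the valuation of one prime divisor of $Y$ above $w$ is nontrivial on $\Theta$. The same is then true for all of them.

Choose a transcendence basis $v_1,\dots,v_m\in K_M$ of $\Theta$ with $\deg v_j\le t$. Let $B_0\subset X$ be the union of the hyperplane at infinity, the poles of the $v_j$, and the zeros of one nonzero $m\times m$ minor of their Jacobian matrix. Then $B_0$ has bounded degree, and
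\[
v=(v_1,\dots,v_m)\colon X\setminus B_0\to\mathbb A^m
\]
is a smooth morphism.

Let $D\not\subset B_0$ be a prime divisor above $w$. Its valuation is nontrivial on $\CC(v_1,\dots,v_m)$, so $v(D)$ is not dense. By flatness, the closure of $v(D)$ is a hypersurface, given by an irreducible polynomial $P$. By smoothness, $P(v)\in K_M$ vanishes to order exactly one along $D$. Thus $X\to X_M$ is unramified along $D$.
\end{proof}

\begin{proposition}\label{prop:displacement}
Let $w$ be short, and let $\tau\in I$ satisfy $\fpr(\tau)\ge\delta$. Then $\tau$ moves every vertex of $\Gamma$ by a bounded distance.
\end{proposition}
\begin{proof}
Put $F=\Fix(\tau)$. Take the chain $(M_j)$ of Lemma~\ref{lem:tower}, and let $F_j\subset\Gamma$ be the union of the $M_j$-orbits preserved by $\tau$. Then
\[
F=F_0\subset F_1\subset\dots\subset F_s=\Gamma,
\]
and these sets are $\cD$-invariant because $\cD$ centralizes $\tau$. We show by induction that $\|F_j\setminus F\|$ is bounded. The number of steps is at most $2d+1$.

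Assume the bound for $j$. We may suppose that $F_j\ne\Gamma$. Since $\partial F_j\subset\partial F\cup(F_j\setminus F)$, Lemma~\ref{lem:short} shows that $\|\partial F_j\|$ is bounded. The element $\tau$ acts nontrivially on $\Gamma/M_j$, with fixed point ratio at least $\delta$, and $\partial F_j$ is the preimage of the boundary of its fixed set. By Proposition~\ref{prop:gap}, the set $\partial F_j$ has density at least $\varepsilon$ in some $M_{j+1}$-orbit $b\subset\Gamma$. So the $\cD M_{j+1}$-orbit $O=\cD b$ satisfies
\[
\|O\|\le\|\partial F_j\|/\varepsilon.
\]

Let $O^+$ be the set of vertices at distance at most $n+1$ from $O$. It is $\cD M_{j+1}$-invariant, and $\|O^+\|\le(d+1)^{n+1}\|O\|$. If $O^+=\Gamma$, the bound for $j+1$ is clear. Otherwise all the distances $0,\dots,n+1$ occur, so $O^+$ contains $n+2$ distinct $\cD M_{j+1}$-orbits. Thus Lemma~\ref{lem:darboux} applies to $M_{j+1}$.

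For $x\in F_{j+1}\setminus F$, the $I$-orbit of $x$ is longer than that of its image in $\Gamma/M_{j+1}$. This means that $X\to X_{M_{j+1}}$ is ramified along $D_x$. These divisors therefore have bounded total degree. As $|I|$ is bounded, \eqref{eq:weight} bounds $\|F_{j+1}\setminus F\|$, which completes the induction.

For $j=s$ we find, by \eqref{eq:weight}, that $\Gamma\setminus F$ consists of boundedly many $\cD$-orbits. The distance to $F$ is constant on $\cD$-orbits, and its values form an interval of integers. So it is bounded. Finally, $\tau$ moves a vertex by at most twice its distance to $F$.
\end{proof}

\subsection{Bounding the branch locus}
By Lemma~\ref{lem:short} and Proposition~\ref{prop:displacement}, there are bounded positive integers $e_0,c_0$ such that every $\tau$ as in that proposition satisfies $\tau^{e_0}=1$ and moves each vertex by at most $c_0$. Let $N_0$ be the subgroup generated by \emph{all} elements of $G$ with these two properties. It is normalized by the normalizer of $G$ in $\Aut(\Gamma)$.

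Put $X'=X_{N_0}$, and write $h=h'\circ p$ with $p\colon X\to X'$. By Lemma~\ref{lem:dietzmann}, the degree of $p$ is bounded.

\begin{proposition}\label{prop:branch}
The preimage $B\subset X$ of the branch divisor of $Y/N_0\to X'$ has bounded degree.
\end{proposition}
\begin{proof}
Put $\Delta'=h_*R_h/\deg h$. Then $K_Q+\Delta'=h_*K_X/\deg h$ is anti-ample. The coefficient of $w$ in $\Delta'$ is $1-\alpha_w$, where by the orbit counting formula
\[
\alpha_w=\frac1{|\Gamma|}\sum_{x\in\Gamma}\frac1{e_x}=\frac1{|I|}\sum_{\tau\in I}\fpr(\tau).
\]

We check that $(Q,\Delta')$ is klt. Let $\mu\colon\tilde Q\to Q$ be a log resolution. Let $\tilde h\colon\tilde X\to\tilde Q$ be the normalization in $K$, and let $\nu\colon\tilde X\to X$ be the induced morphism. Define all canonical divisors by one rational form on $Q$. Since $X$ is smooth, $K_{\tilde X}\ge\nu^*K_X$. Moreover $\tilde h_*\nu^*=\mu^*h_*$ on Cartier divisors, as both are computed by norms of local equations. Hence
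\[
K_{\tilde Q}+\tilde h_*R_{\tilde h}/\deg h\ \ge\ \mu^*(K_Q+\Delta').
\]
The coefficients of $\tilde h_*R_{\tilde h}/\deg h$ are less than $1$, so the pair is klt.

Let $\Delta$ on $Q$ and $\Delta_{X'}$ on $X'$ be the divisors with standard coefficients which record the ramification of the Galois covers $Y/N_0\to Q$ and $Y/N_0\to X'$. The coefficient of $w$ in $\Delta$ is $1-|I\cap N_0|/|I|$. If $w$ is not short, then $\alpha_w\le\delta$. If $w$ is short, then every $\tau\in I\setminus N_0$ has $\fpr(\tau)<\delta$. In both cases
\[
\alpha_w\le\frac{|I\cap N_0|}{|I|}+\delta.
\]
The nonzero coefficients of $\Delta$ are at least $\frac12$, so $\Delta'\ge(1-2\delta)\Delta$. By Lemma~\ref{lem:acc}, $-(K_Q+\Delta)$ is nef.

The ramification formula gives $K_{X'}+\Delta_{X'}=h'^*(K_Q+\Delta)$, and hence
\[
p^*\Delta_{X'}=h^*(K_Q+\Delta)-K_X+R_p.
\]
By Lemma~\ref{lem:norm}, the right hand side has degree at most $(n+1)\deg p$. Therefore $\deg B\le2(n+1)\deg p$.
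\end{proof}

\subsection{The Galois closure}\label{sec:closure}
Let $N\supset N_0$ be the kernel of the action of $G$ on $\Gamma/N_0$. Then $HN=HN_0$, and $W=Y/N$ is the Galois closure of $h'$. Put $\overline G=G/N$ and $\overline H=HN/N$, so that $X'=W/\overline H$.

We will use Verdier's theorem \cite[Corollaire 5.1]{Ver}: a morphism of complex varieties is a topologically locally trivial fibration over a dense open subset of the base.

\begin{proposition}\label{prop:stabilizer}
The order of $\overline H$ is bounded.
\end{proposition}
\begin{proof}
Let $\varphi_i$ be the composite of $f_i$ with the morphism of Lemma~\ref{lem:norm}(2). By Proposition~\ref{prop:branch}, the tuples $(\varphi_1,\dots,\varphi_r,B)$ are points of a parameter scheme of finite type depending only on $n$ and $d$.

Over the generic point of any subvariety of this scheme, choose dense smooth open sets $V_i\subset\varphi_i(X)\setminus\varphi_i(B)$ over which $\varphi_i$ is finite \'etale. Put $U=\bigcap_i\varphi_i^{-1}(V_i)$. These choices spread out to a dense open part of the subvariety, over which we may take $U$ and the $V_i$ to be topologically locally trivial. There the diagram of groups
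\[
\pi_1(U)\longrightarrow\pi_1(V_i),\qquad i=1,\dots,r,
\]
is constant up to isomorphism. By noetherian induction, we can choose $U$ and the $V_i$ for all tuples so that only finitely many diagrams occur.

Let $\Pi$ be the colimit of the diagram, and let $\Pi_0$ and $\Pi_i$ be the images of $\pi_1(U)$ and $\pi_1(V_i)$. Since $U$ is dense and open in a finite \'etale cover of $V_i$, the index $[\Pi_i:\Pi_0]$ is finite.

Now return to our system, and regard $V_i$ as an open subset of $X_i$. Over a dense open subset of $Q$, the cover $Y/N_0\to Q$ is a $G/N_0$-torsor. By the definition of $B$ and purity of the branch locus, its pull-back to $X$ extends to a torsor on $X\setminus B$. Its pull-back to $X_i$ then extends over $V_i$, because $f_i^{-1}(V_i)\to V_i$ is finite \'etale and $f_i^{-1}(V_i)$ misses $B$.

Monodromy at a general base point now gives a homomorphism $\Pi\to G/N_0$. It maps $\Pi_0$ onto $HN_0/N_0$ and $\Pi_i$ onto $A_iN_0/N_0$, so it is surjective. The group $\overline H$ is the permutation group induced by $\Pi_0$ on $G/HN_0$. Lemma~\ref{lem:ckrw} bounds its order for each of the finitely many diagrams.
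\end{proof}

\begin{lemma}\label{lem:aut}
Let $\bG=\Aut^0(W)$. Then $\dim\bG$ and $[\overline G:\overline G\cap\bG]$ are bounded.
\end{lemma}
\begin{proof}
Take $\psi\colon X'\to\PP^n$ as in Lemma~\ref{lem:norm}(3). The composite $W\to X'\to\PP^n$ has bounded degree. Its branch divisor lies in the image of $B\cup R_{\psi p}$ under $\psi p$, so it also has bounded degree. Let $\mathcal A$ be the pull-back of $\mathcal O(1)$ to $W$.

The pairs $(W,\mathcal A)$ lie in finitely many algebraic families. To see this, stratify the space of branch divisors so that their complements form topologically locally trivial families. Over the geometric generic point of a stratum, the complement has finitely many \'etale covers of bounded degree. The normalizations of $\PP^n$ in these covers spread out over a finite cover of a dense open part of the stratum. By local triviality they give all the covers of that degree there, and we conclude by noetherian induction.

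An automorphism preserving the numerical class of $\mathcal A$ has a graph with Hilbert polynomial $m\mapsto\chi(\mathcal A^{2m})$. So in each family the groups of such automorphisms are the fibres of a morphism of finite type. They therefore have bounded dimension and boundedly many components, and the identity component is $\bG$. Finally, $X'$ has Picard number one, so the class of $\mathcal A$ is a rational multiple of a pull-back from $Q$. Hence $\overline G$ preserves it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
It remains to prove (3). We use the following form of Jordan's theorem, proved by Olsson--Reppen--Tajakka \cite[Theorem 4.2]{ORT}. In a reductive group, every finite subgroup has a normal subgroup which lies in a torus and whose index is bounded in terms of the reductive group. The passage to arbitrary connected groups is in the spirit of Meng--Zhang \cite{MZ}.

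By Rosenlicht's theorem (see \cite{BSU}), $\bG$ has a connected central subgroup $\mathbf Z$ with affine quotient. The image of $\overline G\cap\bG$ in $\bG/\mathbf Z$ lies in a Levi subgroup. There are only finitely many connected reductive groups of bounded dimension. So by Lemma~\ref{lem:aut}, a subgroup of bounded index in $\overline G$ lies in the preimage $\mathbf C\subset\bG$ of a torus $\mathbf T\subset\bG/\mathbf Z$.

The group $\mathbf C$ is connected, and its commutator is a bimultiplicative morphism $\mathbf T\times\mathbf T\to\mathbf Z$. This morphism is trivial whenever the first argument is torsion, because $\mathbf T$ is divisible. Torsion points are dense, so $\mathbf C$ is commutative. The normal core of $\overline G\cap\mathbf C$ in $\overline G$ is the required subgroup.
\end{proof}

\section{Uniform boundedness over number fields}\label{sec:arithmetic}

\subsection{The abelian part}
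By Chevalley's theorem, $\bG$ is an extension of an abelian variety $A$ by a connected affine group $\bG_{\mathrm{aff}}$. The next lemma lets us avoid the torsion conjecture for general abelian varieties. This use of the Reid--Tai criterion follows Koll\'ar--Larsen \cite{KL}.

\begin{lemma}\label{lem:cm}
Every simple isogeny factor of $A$ is an elliptic curve or has complex multiplication.
\end{lemma}
\begin{proof}
Let $\tilde W$ be an $\Aut(W)$-equivariant resolution of $W$. The group $\bG$ acts on $\Alb(\tilde W)$ by translations, through an abelian subvariety $A'$. By the Nishi--Matsumura theorem (see \cite{BSU}), the kernel of this action is affine, so $A'$ is isogenous to $A$.

The linear parts of the elements of $\overline H$ preserve $A'$ and some complementary abelian subvariety. Divide $\Alb(\tilde W)$ by this complement, and then by the sum of all simple subvarieties which are elliptic or have complex multiplication. We must show that the resulting abelian variety $J$ is zero.

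The map $\tilde W\to J$ is $\overline H$-equivariant, and it is surjective because $\bG$ acts transitively on $J$. So $J/\overline H$ is dominated by $X'$ and is unirational. Suppose that $J\ne0$. The \emph{age} of an automorphism with tangent eigenvalues $e^{2\pi i\theta_j}$, where $0\le\theta_j<1$, is $\sum\theta_j$. Suppose that every nontrivial automorphism of $J$ which comes from $\overline H$ and has a fixed point had age at least $1$. By the Reid--Tai criterion, $J/\overline H$ would then have canonical singularities and torsion canonical class, and could not be unirational.

Hence, for a suitable origin, $J$ has an automorphism $\gamma\ne1$ of finite order and age less than $1$. For some $m\ge2$ the connected kernel $J_m$ of $\Phi_m(\gamma)$ is nonzero, where $\Phi_m$ is the cyclotomic polynomial. If $m=2$, the bound on the age gives $\dim J_m=1$.

If $m\ge3$, the tangent eigenvalues of $\gamma$ on $J_m$ contain no conjugate pair, since such a pair contributes $1$ to the age. So each eigenspace of $\gamma$ in $H_1(J_m,\CC)$ has pure Hodge type. Every $\QQ(\zeta_m)$-line in $H_1(J_m,\QQ)$ is then a Hodge substructure, and defines an abelian subvariety with complex multiplication. Both cases contradict the construction of $J$.
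\end{proof}

\subsection{Uniform boundedness}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let the system be defined over $k\subset\CC$ with $[k:\QQ]\le e$. Bounds may now depend on $e$ as well. Since $\deg h\le|\overline G|\deg p$, it suffices to bound $|\overline G|$.

We first find a field of definition. The graph $\Gamma$ does not change under extension of the ground field, and the proof of \eqref{eq:index} works over $k$. So $h$ is defined over $k$. Its arithmetic monodromy group $G^+\subset\Aut(\Gamma)$ contains $G$ as the normal subgroup which fixes the constants. Hence $G^+$ normalizes $N_0$ and acts on $\Gamma/N_0$. Let $N^+$ be the kernel of this action, so that $N^+\cap G=N$.

Fix a vertex $x$ of $\Gamma/N_0$. The elements of $\overline G$ which move $x$ by distance at most one generate $\overline G$, and there are at most $(d+1)|\overline H|$ of them. The stabilizer of $x$ in $G^+/N^+$ permutes these elements by conjugation. It does so faithfully, since a permutation which fixes $x$ and centralizes a transitive group is trivial. So this stabilizer has bounded order, and $[G^+:GN^+]$ is bounded.

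This index is the degree over $k$ of the field of constants $k'$ of the fixed field of $N^+$. Thus $W$ has a model over a number field $k'$ of bounded degree, on which $\overline G$ acts by $k'$-automorphisms. The groups $\bG$, $\bG_{\mathrm{aff}}$ and $A$ are then defined over $k'$. By Lemma~\ref{lem:aut}, it remains to bound the finite subgroups of $\bG_{\mathrm{aff}}(k')$ and of $A(k')$.

A finite subgroup of $\bG_{\mathrm{aff}}(k')$ injects into the reductive quotient, which has bounded dimension. This quotient splits over an extension of bounded degree, and there are finitely many split groups of bounded dimension. By restriction of scalars, the subgroup embeds in $\GL_m(\QQ)$ with $m$ bounded. Its order is bounded by Minkowski's theorem.

All endomorphisms of $A$, and hence all its abelian subvarieties, are defined over $k'(A[3])$ by \cite{Sil92}. This field has bounded degree. By Lemma~\ref{lem:cm}, $A$ has a filtration over it whose quotients are elliptic curves or have complex multiplication over $\CC$. For such abelian varieties, the order of the torsion subgroup over a number field is bounded in terms of the dimension and the degree of the field. This is due to Merel \cite{Mer} in the first case and to Silverberg \cite{Sil88} in the second. So $A(k')_{\mathrm{tors}}$ has bounded order.
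\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
The bounds of Minkowski and Silverberg are explicit, and Merel's bound was made explicit by Parent \cite{Par}. So for fixed $n$ and $d$ we may take $C(n,d,e)$ to be a computable function of $e$.

Given a system over a number field of degree $e$, compute the balls of radius $1,2,\dots$ around the base vertex of $\Gamma$. This requires only solving zero-dimensional polynomial systems over finitely generated fields. If two consecutive balls coincide, then $\Gamma$ is finite and the push-out exists. If a ball has more than $C(n,d,e)$ vertices, then there is no common composite, by \eqref{eq:index} and Theorem~\ref{thm:uniform}. One of the two occurs after finitely many steps.
\end{proof}

\appendix
\section{}\label{appendix}

This appendix proves Theorem~\ref{thm:simple}. All bounds here depend only on $d$ and $\delta$. We call a permutation \emph{heavy} if its fixed point ratio is at least a positive constant depending only on $d$ and $\delta$. The constant will be decreased a bounded number of times, by the following observation.

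\begin{lemma}\label{lem:heavy}
Let $m'\ge2m/\alpha$. Among any $m'$ permutations of a finite set with fixed point ratios at least $\alpha>0$, there are $m$ whose common fixed set has density at least $2^{-m'-1}\alpha$.
\end{lemma}
\begin{proof}
A point is fixed on average by at least $\alpha m'$ of the permutations. So the points fixed by at least $\alpha m'/2\ge m$ of them have density at least $\alpha/2$. There are at most $2^{m'}$ ways to choose $m$ of the permutations.
\end{proof}

Thus, for bounded $m$, any long enough list of conjugates of a heavy element has $m$ members which generate a group of heavy elements. The required length of the list is bounded.

\begin{lemma}\label{lem:onesimple}
Let a nonabelian finite simple group $T$ act faithfully and transitively with $d$-smooth stabilizers. If $T$ contains a heavy element $a\ne1$, then $|T|$ is bounded.
\end{lemma}
\begin{proof}
By Liebeck--Saxl \cite{LS}, the fixed point ratios of nontrivial elements in faithful transitive actions of simple groups of Lie type over $\mathbb F_q$ tend to $0$ uniformly as $q\to\infty$. By the classification, it remains to exclude alternating groups of large degree and classical groups of large dimension with $q$ bounded. A heavy element has a fixed point. So it suffices to find a heavy element whose order is divisible by a prime $\ell>d$.

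\emph{Alternating groups.} Fix a bounded odd prime $\ell>d$, and suppose that $a(1)=2$. Conjugating $a$ by $3$-cycles which fix $1$ and send $2$ to different points gives many distinct conjugates. By Lemma~\ref{lem:heavy}, the quotient of two of them is a heavy element $b\ne1$. It moves at most $12$ points.

Relabel so that $b(1)=2$. For $j$ outside the support of $b$, put $b_j=(1\,j)\,b\,(1\,j)$. These elements are conjugate to $b$ in $T$, since $b$ commutes with a transposition. We have $b_jb^{-1}=(1\,j\,2)$, and so $b_jb_k^{-1}=(2\,k\,j)$. Hence any $\ell$ of the $b_j$ generate a group containing an $\ell$-cycle, and Lemma~\ref{lem:heavy} gives the contradiction.

\emph{Classical groups.} Write $T=S/Z(S)$, where $S$ is $\SL(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$. In the last three cases we may assume that the bilinear or hermitian form is nondegenerate. Let $p$ be the characteristic, and fix a bounded prime $\ell>\max(d,q+1)$. Then $\ell$ does not divide $p|Z(S)|$. We let $S$ act through $T$, and lift $a$ to a nonscalar element of $S$.

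Choose $v$ such that $v$ and $av$ are independent, and a subspace of large but bounded dimension containing both. If there is a form, take this subspace nondegenerate. Consider the elements $t\in S$ which fix $v$, preserve the subspace, and are trivial on a fixed complement, orthogonal if there is a form. By Witt's theorem they send $av$ to as many different vectors as we need. So they give many distinct conjugates $tat^{-1}$.

By Lemma~\ref{lem:heavy}, the quotient of two of these conjugates is a heavy element $b\ne1$, and $b-1$ has bounded rank. Thus $b$ preserves a subspace $V_0$ of bounded dimension and is trivial on a complement. If there is a form, we may take $V_0$ nondegenerate and the complement orthogonal.

We now reduce to linear algebra in a subspace $U=U_0\oplus U_1$. For $S=\SL(V)$, let $U_0=V_0$ and let $U_1$ be the complement. Otherwise, take many mutually orthogonal $S$-translates of $V_0$, with the corresponding conjugates of $b$. By Lemma~\ref{lem:heavy}, the product of some $p$ of these conjugates is heavy, and we replace $b$ by this product. The diagonal copy $U_0$ of $V_0$ in these $p$ translates is totally singular, because the characteristic is $p$. Let $U_1$ be a totally singular subspace of large dimension orthogonal to the $p$ translates.

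In all cases $b$ acts nontrivially on $U_0$ and trivially on $U_1$, and the stabilizer $S_U$ induces on $U$ a group containing $\SL(U)$. Choose $u\in U_0$ with $bu\ne u$. For a linear form $f$ on $U$ vanishing on $U_0$, we have on $U$
\[
(1+u\otimes f)\,b\,(1+u\otimes f)^{-1}=\bigl(1+(u-bu)\otimes f\bigr)\,b.
\]
Varying $f$ and applying Lemma~\ref{lem:heavy}, we find a heavy element of $S_U$ which induces a transvection on $U$. Its conjugates in $S_U$ induce all transvections of $U$.

Take a basis $(u_i)$ of $U$, and let $t_i=1+u_i\otimes f_i$, where $f_i(u_j)=\operatorname{sign}(j-i)$. By Lemma~\ref{lem:heavy}, some $\ell-1$ of the $t_i$ have lifts which generate a group of heavy elements. Number them $t_1,\dots,t_{\ell-1}$ in their original order.

On the span of $u_1,\dots,u_{\ell-1}$, the product $t_{\ell-1}\cdots t_1$ has matrix $(1-J^{\mathsf T})(1-J)^{-1}$, where $J$ has ones on the superdiagonal and zeros elsewhere. Its characteristic polynomial is the tridiagonal determinant
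\[
\det\bigl(z(1-J)-(1-J^{\mathsf T})\bigr)=\frac{z^\ell+1}{z+1},
\]
computed from the recursion $D_m=(z-1)D_{m-1}+zD_{m-2}$. So this product has order divisible by $\ell$. The same holds for its heavy lift, and for the image of that lift in $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $M$ be a power of $T$. We may assume that $\tau$ does not centralize $M$.

We first bound $|T|$. If $T$ is large, then its proper subgroups have large index. So $\tau$ has many conjugates under a simple factor which it does not centralize. By Lemma~\ref{lem:heavy}, the quotient of two of them is a nontrivial heavy element of $M$. Repeating the argument with this element gives a nontrivial heavy element of a single factor. It is heavy on some orbit of that factor. This orbit is not a point, since the factor is normal in a faithful transitive group. This contradicts Lemma~\ref{lem:onesimple}.

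It remains to bound the number of factors not centralized by $\tau$. If this number is large, we can choose such factors $T_1,\dots,T_m$, with $m$ large, so that the groups $P_i=T_i\cdot\tau T_i\tau^{-1}$ have no simple factors in common. For $u=(u_i)\in\prod T_i$ put
\[
\gamma(u)=u^{-1}\tau u\tau^{-1}=\prod_i\gamma(u_i),\qquad\gamma(u_i)\in P_i.
\]
Choose $u$ uniformly at random. The $\gamma(u_i)$ are independent. Each takes any given value with probability at most $\frac12$, because the fibres of $\gamma|_{T_i}$ are cosets of a proper subgroup.

The values of $\gamma(u_i)$ include $1$ and generate $P_i$. Indeed, they generate a nontrivial subgroup normalized by $T_i$, which settles the case $P_i=T_i$. Otherwise this subgroup projects onto both factors of $P_i$, and so contains $[T_i,T_i]=T_i$ and equals $P_i$.

The set $\Fix(\tau)$ has density at least $\delta$ in some orbit of $\prod T_i$. Choose a fixed point $x$ in that orbit, and let $R$ be the stabilizer of $x$ in $\prod P_i$. If $\tau$ fixes $ux$, then $\gamma(u)\in R$. So $\gamma(u)\in R$ with probability at least $\delta$.

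Fix a bounded $s$ with $2^{-s}<\delta$, and take $\lfloor m/s\rfloor$ disjoint sets $\Lambda$ of $s$ indices. Put $P_\Lambda=\prod_{i\in\Lambda}P_i$. If the projection of $R$ to $P_\Lambda$ is a proper subgroup, it contains the $\Lambda$-component of $\gamma(u)$ with probability at most $1-|T|^{-s}$. By independence, once $m$ exceeds a bounded number, $R$ must project onto some $P_\Lambda$.

Then $R\cap P_\Lambda$ is normal in $P_\Lambda$, hence in $M$. It fixes $x$, so it is trivial. Thus an element of $R$ is determined by its components outside $\Lambda$. It follows that $\gamma(u)\in R$ with probability at most $2^{-s}<\delta$, a contradiction.
\end{proof}

\end{document}
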